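\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{All surfaces containing two or more isotropic circles\\ through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\const}{const}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pf}[1]{\smallskip\noindent\textbf{#1.}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
We find all connected topological surfaces in $\R^3$ containing two transversal arcs of isotropic circles through each point. Such a surface either has Morozov's biquadratic parametrization or lies in an isotropic cyclide. For parabolas with vertical axes a single formula covers all cases. We assume no smoothness of the surface, no regular dependence of the arcs on the point, and nothing on their number or cosphericity. Without transversality the classification holds piecewise. We also describe the surfaces with three isotropic circles through each point, and show that four circles force a cyclide and seven force infinitely many circles. Both numbers are sharp. This proves three conjectures of E.\,Morozov, gives the parametrization predicted by a fourth, and solves two of his problems.
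\end{abstract}

\section{Introduction and background}
The search for surfaces carrying several families of circles goes back to Darboux. In Euclidean 3-space, the analytic surfaces with two analytic families of circles were found by Skopenkov and Krasauskas~\cite{SK}; see~\cite{FLS} for a recent refinement and~\cite{Lubbes} for higher dimensions. Two cospheric circles through each point force a Darboux cyclide (a classical result, see~\cite[Theorem~3.5]{NS}). A torus can carry six circles through each point~\cite{Blum}, but not seven~\cite{Takeuchi}.

In isotropic geometry the role of circles is played by parabolas with vertical axes and by ellipses that look circular from above. Morozov~\cite[Theorems~1 and~2]{Morozov} parametrized the surfaces containing two transversal arcs of such curves through each point under four assumptions:
\begin{itemize}
\item the surface is analytic;
\item the arcs depend analytically on the point;
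\item the two arcs do not lie in one isotropic sphere or plane;
\item only finitely many isotropic circles and lines of the surface pass through each point of a dense subset.
\end{itemize}
He conjectured that the last assumption is superfluous, and that cospheric arcs lead to isotropic cyclides~\cite[Conjectures~1--3]{Morozov}.

In this paper we remove all four assumptions (Theorems~\ref{thm:parab} and~\ref{thm:circ}), determine what remains true without transversality (Theorem~\ref{thm:tangent}), and treat three or more circles through each point (Theorem~\ref{thm:many}). On the last question, Nilov and Skopenkov~\cite[Example~3.11]{NS} found a surface with three families of isotropic circles that is not a cyclide. Dahl~\cite{Dahl} classified the families on isotropic cyclides with real singularities, where there are up to four of them. Table~\ref{tab} gives a summary.

\begin{table}[h]
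\caption{curves through each point of a surface in isotropic 3-space.}\label{tab}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Curves & Status in~\cite{Morozov} & Present paper\\
\hline
two parabolas & Theorem 1, Conjecture 1 & Theorems~\ref{thm:parab}, \ref{thm:tangent}\\
two noncospheric circles & Theorem 2, Conjecture 2 & Theorems~\ref{thm:circ}, \ref{thm:tangent}, Corollary~\ref{cor:cosph}\\
two cospheric circles & Conjecture 3 & Corollary~\ref{cor:cosph}\\
a line and a parabola & Conjecture 4 & Corollary~\ref{cor:line}, Remark~\ref{rem:compare}\\
$k$ circles & Problem 1 & Theorem~\ref{thm:many}, Example~\ref{ex:six}\\
\hline
\end{tabular}
\end{center}
\end{table}

\textbf{Sources of the methods.} As in~\cite{KZC,Morozov}, we lift the surface to a quadratic cone in $\PP^4$. Studying families of conics through their divisor classes is the approach of Schicho~\cite{Schicho} and Lubbes~\cite{Lubbes}, although we do not use their classification theorems. Counting circles on a cyclide by the cones in a pencil of quadrics is classical, see~\cite{PSS}. In the Euclidean case, analyticity of $C^5$ surfaces with several continuous families of circles was obtained by Kataoka and Takeuchi~\cite{KT} from differential equations. Our regularity argument combines the idea behind Moore's triod theorem~\cite{Moore} with parameter counting, as used in incidence geometry (see~\cite{GZ}).

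\textbf{Organization of the paper.} The results are stated in \S\ref{sec:statements}. In \S\ref{sec:outline} we formulate five auxiliary propositions. All proofs are in \S\ref{sec:proofs}, and \S\ref{sec:open} lists open problems.

\section{Statements}\label{sec:statements}
Let $(x,y,z)$ be coordinates in $\R^3$ and put $w=x+iy$. The direction of $Oz$ is \emph{vertical}, and the projection to $Oxy$ is the \emph{top view}. Parabolas with vertical axes and ellipses with circular top views are \emph{isotropic circles}. Paraboloids of revolution and circular cylinders with vertical axes are \emph{isotropic spheres}.

It is convenient to allow lines as well. A \emph{cycle} is an isotropic circle or a nonvertical line. It is \emph{parabolic} if its top view is a line. Two cycles are \emph{cospheric} if they lie in one isotropic sphere or plane.

A \emph{surface} is a nonempty connected subset of $\R^3$ locally homeomorphic to the plane. It \emph{contains $k$ cycles through a point $p$} if there are $k$ distinct cycles, each having an open arc that passes through $p$ and lies in the surface. Two of them are \emph{transversal} if their tangent lines at $p$ are distinct. Nothing is assumed about how the cycles, or the lengths of the arcs, depend on $p$.

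An \emph{algebraic surface} is a two-dimensional zero set in $\R^3$ of an \emph{irreducible} real polynomial. Its rational parametrization is \emph{birational} if the parameters are real rational functions of the point. Such a parametrization covers everything outside an algebraic curve. We write $\R_{j,k}$ and $\C_{j,k}$ for the spaces of real and complex polynomials of degree at most $j$ in $u$ and at most $k$ in $v$.

\begin{theorem}\label{thm:parab}
A surface containing two transversal parabolic cycles through each point lies in an algebraic surface with a birational parametrization
\begin{equation}\label{eq:parab}
(x,y,z)=\left(\frac PR,\frac QR,\frac Z{R^2}\right),\qquad P,Q,R\in\R_{1,1},\quad Z\in\R_{2,2}.
\end{equation}
Conversely, every such algebraic surface contains two transversal parabolic cycles through each point outside an algebraic curve.
\end{theorem}

\begin{corollary}\label{cor:line}
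If at each point one of the two cycles in Theorem~\ref{thm:parab} is a line and the other is a parabola, then the parametrization can be taken in the form $\bigl(\frac P{UV},\frac Q{UV},\frac Z{U^2V}\bigr)$ with $P,Q\in\R_{1,1}$, $U\in\R_{1,0}$, $V\in\R_{0,1}$, $Z\in\R_{2,1}$.
\end{corollary}

A \emph{spherical function} is a real linear combination of $1,x,y,z,x^2+y^2$. An \emph{isotropic cyclide} is the zero set of a nonzero real polynomial of the form $G(x,y,z,x^2+y^2)$ with $\deg G\le2$.

\begin{theorem}\label{thm:circ}
A surface containing two transversal cycles through each point lies in an algebraic surface $X$ of at least one of the following types.
\begin{itemize}
\item[\emph{(I)}] $X$ has a birational parametrization
\begin{equation}\label{eq:circ}
x+iy=\frac AB,\quad z=\frac Z{|B|^2},\qquad A,B\in\C_{1,1},\quad Z\in\R_{2,2}.
\end{equation}
\item[\emph{(II)}] $X$ is an isotropic cyclide with irreducible equation $L_1L_2-L_3L_4=0$, where $L_1,\dots,L_4$ are linearly independent spherical functions, at least one of which involves $z$.
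\end{itemize}
Conversely, every algebraic surface of type \emph{(I)} or \emph{(II)} contains two transversal cycles through each point outside an algebraic curve.
\end{theorem}

With $A=P_1+iP_2$ and $B=P_0-iP_3$, formula~\eqref{eq:circ} is the one in~\cite[Theorem~2]{Morozov}.

\begin{corollary}\label{cor:cosph}
If the two cycles in Theorem~\ref{thm:circ} are noncospheric at each point, then $X$ is of type~\emph{(I)}. If they are cospheric at each point, then $X$ is an isotropic cyclide.
\end{corollary}

\begin{theorem}\label{thm:tangent}
Let a surface contain two cycles (respectively, two parabolic cycles) through each point, not necessarily transversal. Then it has a dense open subset such that the conclusion of Theorem~\ref{thm:circ} (respectively, Theorem~\ref{thm:parab}) holds for each connected component of this subset. If the surface is analytic, the conclusion holds for the whole surface.
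\end{theorem}

\begin{example}
Passing to a subset is necessary. The surface $\{y=0,\ z\le x^2\}\cup\{y\ge0,\ z=x^2\}$ lies in no irreducible algebraic surface, yet it contains infinitely many parabolas through each point. At $(x_0,0,z_0)$ take $y=0$, $z=z_0+2x_0(x-x_0)-c(x-x_0)^2$ with $c>0$. At the other points take sections by vertical planes.
\end{example}

\begin{example}\label{ex:ellipsoid}
Type (II) cannot be omitted. The ellipsoid $x^2+2y^2+z^2=1$ is of type (II) and has no parametrization~\eqref{eq:circ}, birational or not.
\end{example}

By a \emph{M\"obius map} we mean a birational map
$$
(w,z)\mapsto\left(\frac{aw+b}{cw+d},\frac z{|cw+d|^2}\right),\qquad a,b,c,d\in\C,\quad ad\ne bc.
$$
An algebraic surface is \emph{special} if it is a M\"obius image of a vertical plane or of the graph $z=Z(x,y)$ of a polynomial of degree at most 2. Examples are planes, isotropic spheres, paraboloids with vertical axes, and Pl\"ucker's conoid $z(x^2+y^2)=xy$. A special surface contains infinitely many isotropic circles through each point outside at most one vertical line.

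\begin{theorem}\label{thm:many}
Let a surface contain $k$ cycles through each point, two of them transversal, and let $X$ be the algebraic surface containing it.
\begin{itemize}
\item[\emph{(i)}] If $k\ge7$, then $X$ is special.
\item[\emph{(ii)}] If $k\ge4$, then $X$ is an isotropic cyclide.
\item[\emph{(iii)}] If $k\ge3$, then $X$ is an isotropic cyclide, or a M\"obius image of a surface
\begin{equation}\label{eq:cubic}
z\,\ell(x,y)=N(x,y),\qquad \ell\ne0,\quad\deg\ell\le1,\quad\deg N\le3,
\end{equation}
or has, for some $a_j,b_j,c_j\in\C$, a parametrization
\begin{equation}\label{eq:hex}
w=\frac{a_0+a_1\xi+a_2\eta}{b_0+b_1\xi+b_2\eta},\quad
z=\frac{\mathrm{Re}(c_0+c_1\xi+c_2\eta+c_3\xi\bar\eta)}{|b_0+b_1\xi+b_2\eta|^2},\qquad |\xi|=|\eta|=1.
\end{equation}
\item[\emph{(iv)}] Suppose that the $k$ cycles are parabolic. If $k\ge3$, then $X$ satisfies an equation~\eqref{eq:cubic}. If $k\ge4$, then $X$ is a vertical plane or the graph of a polynomial of degree at most 2.
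\end{itemize}
\end{theorem}

The three families on~\eqref{eq:hex} are $\xi=\const$, $\eta=\const$, and $\xi/\eta=\const$.

\begin{example}\label{ex:six}
The smooth torus $(x^2+y^2)^2+z^2+1=3x^2+4y^2$, an isotropic analogue of Blum's cyclide~\cite{Blum}, contains exactly six isotropic circles through each point. So the number asked for in~\cite[Problem~1]{Morozov} is~7.
\end{example}

\begin{example}
The surface $z=xy(y-x)$ from~\cite[Example~3.11]{NS} shows that the number 4 in (ii) and (iv) is sharp. Its inversion $z(x^2+y^2)^2=xy(y-x)$ has degree 5 and is given by~\eqref{eq:circ} with $A=1$, $B=u-iv$, $Z=uv(v-u)$. This answers~\cite[Problem~2]{Morozov} in the affirmative.
\end{example}

\section{Outline of the proofs}\label{sec:outline}
The proofs have three steps.
\begin{enumerate}
\item Show that the surface is algebraic.
\item Show that, unless it is special, all but countably many of its cycles are fibres of real maps to $\PP^1$.
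\item Recover the surface from two or three such maps.
\end{enumerate}
The first step is the following proposition.

\begin{proposition}\label{prp:alg}
Let a surface $\Phi$ contain two cycles through each point. Then $\Phi$ has a dense open subset, each component of which lies in an algebraic surface. If the two cycles are transversal at each point, then $\Phi$ lies in one algebraic surface.
\end{proposition}

For the second step take the complex projective space $\PP^4$ with coordinates $(x:y:z:s:t)$ and the cone
$$
K=\{q=0\},\qquad q=x^2+y^2-st.
$$
The form $q$ has signature $(3,1)$, and the vertex of $K$ is $(0:0:1:0:0)$. We identify $(x,y,z)$ with $(x:y:z:x^2+y^2:1)\in K$. The \emph{lift} of a subset of $\R^3$ is its Zariski closure in $\PP^4$. Spherical functions become real linear forms, and M\"obius maps become real projective automorphisms of $K$.

Let $X=\{f=0\}$ be an algebraic surface and $Y$ its lift. The polynomial $f$ is irreducible over $\C$ too, since $X$ is two-dimensional. The \emph{order} of $X$ is the least degree $m$ of a real form $G$ with $f=G(x,y,z,x^2+y^2,1)$. Part (i) below is known, cf.~\cite[Proposition~1]{Morozov}.

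\begin{proposition}\label{prp:lift}
\emph{(i)} The lifts of cycles are exactly the smooth real conics in $K$ having a real point with $t\ne0$. The plane of such a conic meets $K$ in this conic only and misses the vertex. The lifts of two distinct cycles have at most two common points.

\emph{(ii)} We have $\deg Y=2m$. If $m=1$, then $X$ is special; this is the case for a vertical cylinder containing a cycle. If $m\ge2$, then $Y$ lies in no hyperplane. Special surfaces have $m\le2$.
\end{proposition}

\begin{proposition}\label{prp:cyclide}
Let $X$ have order 2 and contain a cycle, and put $G_\lambda=G+\lambda q$. If $\det G_\lambda$ vanishes identically, then $X$ is special. Otherwise $X$ contains at most six cycles through each nonsingular point.
\end{proposition}

In the next two propositions $X$ is not special and contains a surface $\Phi$ with two cycles through each point. Let $\sigma\colon S\to Y$ be a resolution of singularities, defined over $\R$ and an isomorphism over the nonsingular locus. Let $H$ be the pullback of the hyperplane class, so that $H^2=2m\ge4$.

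A cycle in $X$ not contained in the singular locus is identified with the strict transform of its lift. This is a real curve $C\cong\PP^1$ in $S$ with $H\cdot C=2$. Cycles are of three \emph{kinds}: ellipses, parabolas, and lines. Call $C$ \emph{movable} if it is numerically equivalent to infinitely many cycles of its own kind. There are only countably many numerical classes, so all but countably many cycles are movable.

Call a point of $\Phi$ \emph{general} if it is nonsingular on $X$ and all cycles of $X$ through it are movable. Algebraic curves are nowhere dense in $\Phi$. By the Baire theorem, general points exist and cannot be covered by countably many algebraic curves.

\begin{proposition}\label{prp:pencil}
A movable cycle $C$ has $C^2=0$ and $h^0(C)=2$. It is a fibre of a real morphism $S\to\PP^1$, infinitely many fibres of which are cycles of the same kind as $C$.
\end{proposition}

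We call this morphism, defined by the linear system $|C|$, the \emph{pencil} of $C$.

\begin{proposition}\label{prp:two}
Let $C_1,C_2$ be distinct cycles through a general point, with pencils $u,v$. Then $C_1\cdot C_2\in\{1,2\}$.
\begin{itemize}
\item[\emph{(i)}] If $C_1\cdot C_2=1$, then $X$ has a birational parametrization~\eqref{eq:circ} with parameters $u,v$.
\item[\emph{(ii)}] If $C_1\cdot C_2=2$, then $X$ is of type \emph{(II)} and $C_1,C_2$ are cospheric.
\item[\emph{(iii)}] If $C_1,C_2$ are parabolic, then $C_1\cdot C_2=1$ and $X$ has a birational parametrization~\eqref{eq:parab} with parameters $u,v$.
\end{itemize}
\end{proposition}

We use standard facts on algebraic surfaces (see~\cite{BHPV}), mainly the Hodge index theorem: if $D^2>0$ and $D\cdot E=0$, then $E^2\le0$, with equality only for numerically trivial $E$. It implies that $H^2E^2\le(H\cdot E)^2$ for every divisor $E$.

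\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prp:lift}}
(i) Cycles are exactly the sets $\{L'=0,\ z=L''\}$, where $L',L''$ are spherical functions not involving $z$, and $L'=0$ is a line or a circle in $Oxy$. The same equations define a real plane in $\PP^4$ on which $q$ is nondegenerate. So the lift of a cycle is a smooth conic.

Conversely, let $\Pi$ be the plane of a conic as in the statement. The form $q$ has positive index 3, so it does not vanish on a 3-dimensional subspace of $\R^5$. Thus $\Pi\cap K$ is the conic, $q|_\Pi$ is nondegenerate, and $\Pi$ misses the vertex. Hence $\Pi$ has equations of the above form. Distinct cycles have distinct planes, and a line meets a smooth conic in at most two points.

(ii) The set $K\cap\{t=0\}$ consists of the two conjugate planes $x=\pm iy$. If $G$ vanished on one of them, it would vanish on both. Then $G=(x^2+y^2)G'+tG''\equiv t(sG'+G'')\pmod q$, contrary to the minimality of $m$. So $K\cap\{G=0\}$ has no component in $t=0$. In the chart $t=1$ it is the reduced irreducible surface $f=0$. By the B\'ezout theorem, $\deg Y=2m$. In particular, the order is M\"obius invariant. A hyperplane section of $K$ has degree 2, and the surfaces of order 1 are the planes and the isotropic spheres. The remaining assertions follow.\qed

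\subsection{Proof of Proposition~\ref{prp:alg}}
A \emph{triod} is a continuous injective map of $([-1,1]\times\{0\})\cup(\{0\}\times[0,1])$ into $\Phi$; we use the same word for its image. The images of the two segments are the \emph{bar} and the \emph{stem}. With the uniform metric, triods form a separable metric space.

\begin{lemma}\label{lem:triod}
Each triod has a neighbourhood such that, for any two triods in it, the bar of one of them meets the other triod.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:triod}} By the Schoenflies theorem, there is a chart of $\Phi$ onto the $(\xi,\eta)$-plane in which the branch point is the origin and a subarc of the bar is $[-2,2]\times\{0\}$. After rescaling or reflecting $\eta$, an initial subarc of the stem lies in the strip $|\xi|<1$ and ends in the region $\eta>1$.

Take any sufficiently close triod. Follow its bar from the branch point in both directions until it first reaches $|\xi|=1$. We get an arc in the region $|\eta|<1$ joining the two sides of the strip. The stem joins this arc to the region $\eta>1$ within the strip. If the arcs of two such triods are disjoint, then one of them separates the other from the region $\eta>1$ in the strip. It therefore meets the stem of the other triod.\qed

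\begin{lemma}\label{lem:countable}
The surface $\Phi$ is covered by the zero sets of countably many nonzero polynomials.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:countable}} Fix $\delta$ so large that $M:=\binom{\delta+3}3>n(2\delta+1)$, where $n:=4\delta+3$. The polynomials of degree at most $\delta$ form a space $\mathcal P$ of dimension $M$. A member of $\mathcal P$ with $2\delta+1$ zeros on a cycle vanishes on it.

Let $C$ be a cycle having an arc in $\Phi$. Through each point of this arc there passes an arc of another cycle, which meets $C$ in at most two points. So we can choose disjoint triods $\tau_1,\dots,\tau_n$ with bars in $C$ and each stem in a cycle. By the choice of $\delta$, some nonzero $f_C\in\mathcal P$ vanishes on all $n$ stems.

The space of the chosen $n$-tuples is separable and metric, hence Lindel\"of. So the cycles $C$ split into countably many classes with the following property. If $C\ne C'$ are in one class, then each pair $\tau_j,\tau_j'$ satisfies the conclusion of Lemma~\ref{lem:triod}, and the $n$ sets $\tau_j\cup\tau'_j$ are disjoint. The bars of $\tau_j$ and $\tau'_j$ meet for at most two indices $j$. For each of at least $4\delta+1$ other indices, a bar meets the stem of the other triod. Thus one of the two cycles meets the stems of the other in at least $2\delta+1$ points, and
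\begin{equation}\label{eq:tournament}
f_C|_{C'}=0\quad\text{or}\quad f_{C'}|_C=0.
\end{equation}

It suffices to show that some nonzero polynomial vanishes on all cycles of a given class. Assume the contrary. Then we can choose $2M+1$ points on distinct cycles of the class so that any $M$ of them impose independent conditions on $\mathcal P$. Indeed, each new point only has to avoid the earlier cycles and the zero sets of finitely many nonzero polynomials, one for each set of fewer than $M$ earlier points. The chosen cycles form $M(2M+1)$ pairs. By~\eqref{eq:tournament}, for one of them the polynomial $f_C$ vanishes on at least $M$ others. Then $f_C=0$, a contradiction.\qed

\smallskip
In a topological surface, arcs with distinct tangents need not cross. The next lemma shows that they usually do.

\begin{lemma}\label{lem:cross}
Let $D\subset\Phi$ be open, and let $\Gamma\subset D$ be a smooth curve such that the pair $(D,\Gamma)$ is homeomorphic to $(\R^2,\R)$. Suppose that smooth functions $h_1,h_2$, defined near $D$ in $\R^3$, vanish on $\Gamma$ and have independent differentials. Then for all but countably many $p\in\Gamma$, every arc of a cycle in $\Phi$ transversal to $\Gamma$ at $p$ passes at $p$ from one side of $\Gamma$ to the other.
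\end{lemma}

\pf{Proof of Lemma~\ref{lem:cross}} Suppose that an arc transversal to $\Gamma$ at $p$ stays on one side near $p$. One of the functions $h_j$ has nonzero derivative along the arc at $p$. So near $p$ the two halves of the arc lie in components $W_+$ and $W_-$ of the open subsets $\{h_j>0\}$ and $\{h_j<0\}$ of that side.

There are countably many possible triples $(j,W_+,W_-)$. If three points $p$ had the same triple, each of them would be accessible by an arc from each of three disjoint domains: $W_+$, $W_-$, and the other side of $\Gamma$. This would embed the graph $K_{3,3}$ in the plane, which is impossible.\qed

\pf{Proof of Proposition~\ref{prp:alg}} By Lemma~\ref{lem:countable}, $\Phi$ is covered by the zero sets $X_1,X_2,\dots$ of pairwise nonproportional irreducible real polynomials. For $j\ne k$ the set $X_j\cap X_k$ has dimension at most 1. It consists of finitely many points and smooth arcs, the arcs being open in it.

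Let $\Omega_j$ be the interior of $\Phi\cap X_j$ in $\Phi$. These sets are disjoint, and their union $\Omega$ is dense by the Baire theorem. This proves the first assertion.

Now assume transversality. Since $\Phi$ is connected, it suffices to show that the closed set $F=\Phi\setminus\Omega$ is empty. Assume the contrary. By the Baire theorem applied to $F$, there are an index $l$ and an open disk $D\subset\Phi$ such that $\emptyset\ne F\cap D\subset X_l$. No $\Omega_j$ is dense in $D$, since otherwise $D\subset X_j$ and $D\subset\Omega_j$. Hence $D$ meets some $\Omega_j$ with $j\ne l$, and the set
$$
\partial\Omega_j\cap D\subset F\cap X_j\cap D\subset X_l\cap X_j
$$
separates $D$. A closed totally disconnected set cannot separate a disk~\cite[Chapters~II and~IV]{HW}. So $\partial\Omega_j\cap D$ contains a smooth arc $\Gamma$ that is open in $X_l\cap X_j$.

Shrink $D$ and $\Gamma$ so that $\Gamma=D\cap X_l\cap X_j$ and Lemma~\ref{lem:cross} applies. Each side of $\Gamma$ misses $\partial\Omega_j$, so it lies in $\Omega_j$ or is disjoint from it. At least one side lies in $\Omega_j$, since $\Gamma\subset\partial\Omega_j$. The other side does not, since otherwise $D\subset X_j$ and $\Gamma\subset\Omega_j$. As $F\cap D\subset X_l$, this other side lies in $\bigcup_{k\ne j}X_k$.

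At each point of $\Gamma$, one of the two given cycles is transversal to $\Gamma$. Only countably many cycles lie in one of the sets $X_j\cap X_k$, $k\ne j$, and each of them meets $\Gamma$ transversally in at most countably many points. By Lemma~\ref{lem:cross}, some other cycle $C$ has an arc passing from one side of $\Gamma$ to the other. The half of this arc in $\Omega_j$ gives $C\subset X_j$. The other half has infinitely many points in some $X_k$ with $k\ne j$, which gives $C\subset X_k$. This contradicts the choice of $C$.\qed

\subsection{Proof of Proposition~\ref{prp:cyclide}}\label{sec:cyclide}
Since $q$ has rank 4, the polynomial $\det G_\lambda$ has degree at most 4.

\textit{Case 1: $\det G_\lambda\not\equiv0$.} On the plane of the lift of a cycle in $X$, the form $G$ is a real multiple of $q$. So some $G_\lambda$, $\lambda\in\R$, vanishes on this plane. Both inertia indices of this $G_\lambda$ are at most 2. Call a real $\lambda$ with the latter property \emph{admissible}; it is a root of $\det G_\lambda$.

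Each $G_\lambda$ has rank at least 3, because $Y$ lies in no hyperplane. It restricts to $f$, so a nonsingular point of $X$ is nonsingular on the quadric $G_\lambda=0$. A quadric of rank 3 or 4 in $\PP^4$ contains at most two planes through a nonsingular point. It remains to show that at most three values are admissible.

Suppose that there are four. Then $\det G_\lambda$ has degree 4, its roots are simple, and the signature at each root is $(2,2)$. Hence to the right of all roots the signature is $(3,2)$ or $(2,3)$, and the same is true to the left. Since $q$ has positive index 3, it is $(3,2)$ for $\lambda\to+\infty$ and $(2,3)$ for $\lambda\to-\infty$. So $\det G_\lambda$ has opposite signs at $\pm\infty$, which is impossible in degree 4.

\textit{Case 2: $\det G_\lambda\equiv0$.} Write $G=cz^2+zL+G'$, where $L$ and $G'$ do not involve $z$. The coefficient of $\lambda^4$ is a nonzero multiple of $c$, so $c=0$. Also $L\ne0$, since otherwise $X$ is a vertical cylinder containing a cycle and has order 1.

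Now $\det G_\lambda$ is a nonzero multiple of the determinant of $G'+\lambda q$ on the hyperplane $L=0$ of the $(x,y,s,t)$-space. The coefficient of $\lambda^3$ shows that $q$ is degenerate on this hyperplane. This means that the spherical function $L$ is proportional to $1$ or to some $|w-w_0|^2$. After a M\"obius map and a rescaling of $G$, we have $L=t$.

Write $G'|_{t=0}=\alpha s^2+2s(\beta x+\gamma y)+g(x,y)$. The determinant of $G'|_{t=0}+\lambda(x^2+y^2)$ vanishes identically. Its coefficient of $\lambda^2$ is $\alpha$, so $\alpha=0$. Its coefficient of $\lambda$ is then $-\beta^2-\gamma^2$, so $\beta=\gamma=0$. Thus $X$ is the graph of a polynomial of degree at most 2.\qed

\subsection{Proof of Proposition~\ref{prp:pencil}}
A movable cycle is numerically equivalent to a different irreducible curve, so its self-intersection is nonnegative.

First we show that $H^1(S,\OO_S)=0$. Two distinct cycles $C_1,C_2$ through a general point satisfy $(C_1+C_2)^2\ge2$. They are rational, so the Albanese map of $S$ contracts them. The pullback $E$ of an ample class under this map satisfies $E\cdot(C_1+C_2)=0$ and $E^2\ge0$. By the Hodge index theorem, $E$ is numerically trivial. So the Albanese map is constant, as required.

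Put $n=C^2\ge0$. The exact sequence $0\to\OO_S\to\OO_S(C)\to\OO_{\PP^1}(n)\to0$ shows that $h^0(C)=n+2$ and that $|C|$ has no base points. This linear system is defined over $\R$.

Suppose that $n>0$. Then $2mn=H^2C^2\le4$, so $m=2$. Take a point $p\in\R^3$ of $C$ that is nonsingular on $X$. Since $h^0(C)\ge3$, there are real members of $|C|$ through $p$, distinct from $C$ and arbitrarily close to it. Those close enough are smooth and irreducible. As $\sigma$ is an isomorphism near $p$, their images are irreducible real curves of degree 2 through $p$. By Proposition~\ref{prp:lift}, we get infinitely many cycles through $p$. This contradicts Proposition~\ref{prp:cyclide}.

So $n=0$, and $|C|$ defines a real morphism to $\PP^1$ with $C$ as a fibre. Since this fibre is smooth and irreducible, so are all but finitely many fibres. A cycle numerically equivalent to $C$ has zero intersection with $C$, so it lies in a fibre. Hence all but finitely many such cycles are fibres.\qed

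\subsection{Proof of Proposition~\ref{prp:two}}
\begin{lemma}\label{lem:degree}
Consider infinitely many lines $u=\const$ and infinitely many lines $v=\const$ in $\C^2$.
\begin{itemize}
\item[\emph{(i)}] If a rational map $\C^2\dashrightarrow\PP^n$, given by polynomials without a common factor, takes each of these lines birationally to a line, then the polynomials belong to $\C_{1,1}$.
\item[\emph{(ii)}] A rational function restricting to a polynomial of degree at most 2 on each of these lines belongs to $\C_{2,2}$.
\end{itemize}
\end{lemma}

\pf{Proof of Lemma~\ref{lem:degree}} (i) The polynomials have finitely many common zeros. So on all but finitely many lines $u=\const$ they have no common root and keep their degrees in $v$. The largest of these degrees must then be 1. The same holds for $u$.

(ii) The derivatives $\partial_u^3$ and $\partial_v^3$ of the function vanish on infinitely many lines, hence identically.\qed

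\pf{Proof of Proposition~\ref{prp:two}} The morphism $(u,v)\colon S\to\PP^1\times\PP^1$ has degree $d=C_1\cdot C_2\ge1$. Over a nonempty Zariski open set, its fibres consist of $d$ distinct points of the nonsingular part of $Y\setminus\{t=0\}$. A product of two infinite subsets of $\PP^1$ is Zariski dense. So there are fibres $C_1'$ of $u$ and $C_2'$ of $v$ that are cycles of the same kinds as $C_1,C_2$ and have $d$ such common points. By Proposition~\ref{prp:lift}, $d\le2$.

(i) Let $d=1$. Then $x,y,z$ are real rational functions of $u,v$. The function $w=x+iy$ has degree 1 on the complexification of a real line or circle, hence on every cycle. By Lemma~\ref{lem:degree}(i), $w=A/B$ with $A,B\in\C_{1,1}$. Then $x-iy=\bar A/\bar B$, where the bar conjugates the coefficients.

On each cycle, $z$ is a linear combination of $1,x,y,x^2+y^2$. So there the real function $Z:=zB\bar B$ is a linear combination of $A\bar A,A\bar B,\bar AB,B\bar B$. By Lemma~\ref{lem:degree}(ii), $Z\in\R_{2,2}$.

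(ii) Let $d=2$. The planes of $C'_1$ and $C'_2$ share a line, so they span a real hyperplane $L_3=0$. It does not contain $Y$, and its pullback to $S$ is $C_1'+C_2'+E$ with $E\ge0$. We have $E\cdot C_j'=2-0-2=0$, hence $E^2=H\cdot E\ge0$. Since $(C_1'+C_2')^2=4$, the Hodge index theorem shows that $E$ is numerically trivial. As $E$ is effective, $E=0$. Thus $H\sim C_1+C_2$ and $\deg Y=4$.

The exact sequence $0\to\OO_S(C_2')\to\OO_S(H)\to\OO_{\PP^1}(2)\to0$ gives $h^0(H)\le2+3=5$. So every section of $H$ is a linear form. In particular, $C_1+C_2$ is cut out by a real hyperplane, that is, $C_1$ and $C_2$ are cospheric.

After real linear-fractional substitutions, the pole divisors of $u$ and $v$ are $C_1'$ and $C_2'$. Then
$$
u=L_1/L_3,\qquad v=L_2/L_3,\qquad uv=L_4/L_3
$$
for some real linear forms. They are independent because $1,u,v,uv$ are. The quadric $L_1L_2=L_3L_4$ contains $Y$ and differs from $K$, since its signature is $(2,2)$. Its intersection with $K$ has degree 4, so it is $Y$ with multiplicity one. Hence $L_1L_2-L_3L_4$ is proportional to $f$. Some $L_j$ involves $z$, because $X$ is not a vertical cylinder.

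(iii) Since $X$ is not a vertical plane, only finitely many of its cycles lie over a given line. So we can choose $C_1',C_2'$ with distinct top views. Two distinct lines meet at most once, and a cycle is a graph over its top view. Hence $d=1$.

The top view takes parabolic cycles birationally to lines. By Lemma~\ref{lem:degree}(i), $(x:y:1)=(P:Q:R)$ with $P,Q,R\in\R_{1,1}$. On each parabolic cycle, $zR^2$ is a quadratic form in $P,Q,R$. By Lemma~\ref{lem:degree}(ii), $zR^2\in\R_{2,2}$.\qed

\subsection{Proofs of Theorems~\ref{thm:parab}--\ref{thm:tangent}}
\begin{lemma}\label{lem:special}
A special surface $X$ is of type \emph{(I)}. If it contains a surface with two parabolic cycles through each point, then it is a vertical plane or the graph of a polynomial of degree at most 2, and has a birational parametrization~\eqref{eq:parab}.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:special}} A vertical plane is given by $w=au+b$, $z=v$, and a graph by $w=u+iv$, $z=Z(u,v)$. These formulas have both forms~\eqref{eq:parab} and~\eqref{eq:circ}. A M\"obius map replaces $(A,B,Z)$ by $(aA+bB,cA+dB,Z)$. This proves the first assertion.

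The second is clear for order 1, since a circular cylinder contains no parabolic cycles. Otherwise $X$ is a M\"obius image of a graph $z=Z(x,y)$, where the quadratic part of $Z$ is not a multiple of $x^2+y^2$. Such a $Z$ is not affine on any circle, so all cycles of the graph are parabolic. If $c\ne0$, then $X$ is a graph over $w\ne a/c$ and the top views of all its cycles pass through $a/c$. This leaves only one parabolic cycle through a point with $w\ne a/c$. So $c=0$, and $X$ is again the graph of a quadratic polynomial.\qed

\pf{Proof of the direct assertions} By Proposition~\ref{prp:alg}, the surface, or in Theorem~\ref{thm:tangent} each component of a dense open subset, lies in an algebraic surface $X$. An analytic surface having an open piece in $X$ lies in $X$ entirely. If $X$ is special, apply Lemma~\ref{lem:special}. Otherwise apply Proposition~\ref{prp:two} to the two given cycles through a general point.\qed

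\pf{Proof of the converse assertions} In~\eqref{eq:parab}, if the top view is independent of $u$ or of $v$, then $X$ is a vertical plane and the assertion is clear. Otherwise, for almost every fixed $u$, the polynomials $P,Q,R$ span the polynomials of degree at most 1 in $v$. Then $Z$ is a quadratic form in them, and the curve $u=\const$ is a parabolic cycle.

In~\eqref{eq:circ}, if $w$ is independent of $u$ or of $v$, then $X$ has order 1 and the assertion is clear. Otherwise, for almost every fixed $u$, the point $w$ traces a circle or a line, and $Z$ is a real linear combination of $|A|^2$, $|B|^2$, $\mathrm{Re}\,A\bar B$, $\mathrm{Im}\,A\bar B$. So the curve $u=\const$ is a cycle. In both cases the same applies to $v=\const$, and the coordinate curves are transversal outside an algebraic curve.

For type (II) we may assume that $m=2$. Since the $L_j$ are independent, $\partial_z(L_1L_2-L_3L_4)\ne0$, so $X$ contains only finitely many vertical lines. The functions $u=L_1/L_3$ and $v=L_2/L_3$ are nonconstant on $X$. Outside an algebraic curve their level sets are regular curves. These lift into the real planes $\{L_1=cL_3,\ L_4=cL_2\}$ and $\{L_2=c'L_3,\ L_4=c'L_1\}$. Real lines of $K$ pass through the vertex, so almost all these curves lie on smooth conics, that is, on cycles. The two planes are distinct, hence so are the two cycles. Thus $du\wedge dv\not\equiv0$, which gives transversality outside an algebraic curve.\qed

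\subsection{Proofs of Corollaries~\ref{cor:line} and~\ref{cor:cosph}}
\pf{Proof of Corollary~\ref{cor:line}} Let $X$ be special, and apply Lemma~\ref{lem:special}. A vertical plane is given by $w=auv+b$, $z=u^2v$. If a graph $z=Z(x,y)$ contains a line, then $Z\in\R_{2,1}$ in suitable affine coordinates $u,v$ on $Oxy$. In both cases take $U=V=1$.

Otherwise apply Proposition~\ref{prp:two}(iii), with $u$ the pencil of a line and $v$ the pencil of a parabola. Regard $R$ and $Z$ as forms of bidegrees $(1,1)$ and $(2,2)$ on $\PP^1\times\PP^1$. For infinitely many values of $u$, the form $Z$ is $R$ times a linear combination of $P,Q,R$. So $Z$ is divisible by the irreducible factor $V$ of $R$ that has degree 1 in $v$. If $R$ were irreducible, the curves $v=\const$ would also be lines. Hence $R=UV$ with $U\in\R_{1,0}$, $V\in\R_{0,1}$, and it remains to cancel $V$ in $Z/R^2$.\qed

\pf{Proof of Corollary~\ref{cor:cosph}} The first assertion follows from Lemma~\ref{lem:special} and Proposition~\ref{prp:two}. For the second, assume that $m\ge3$. There are only countably many pencils. So there are pencils $u,v$ whose fibres are the given cycles $C_1,C_2$ at a Zariski dense set of general points $p$. By Proposition~\ref{prp:two}, $C_1\cdot C_2=1$.

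The planes of the two lifted conics lie in a hyperplane, so they share a line through $p$. By transversality this line is not tangent to $K$. Hence the conics have a second common point. This point is singular on $Y$, because $C_1\cdot C_2=1$. It follows that the union of the sets
$$
u(\sigma^{-1}(o))\times v(\sigma^{-1}(o))
$$
over all singular points $o$ of $Y$ is Zariski dense in $\PP^1\times\PP^1$. The points $o$ with finite preimage contribute a set of dimension at most 1, and there are only finitely many other points $o$. So for some $o$ both factors equal $\PP^1$. All conics of both pencils pass through this $o$.

The projection from $o$ to $\PP^3$ takes these conics birationally to lines. By Lemma~\ref{lem:degree}(i), it is given by four polynomials in $\C_{1,1}$. They satisfy a nontrivial quadratic relation, since $\dim\C_{2,2}=9<10$. So $Y$ lies in a quadric that is singular at $o$. This quadric is not $K$, because lifts of cycles miss the vertex. Hence $2m=\deg Y\le4$, a contradiction.\qed

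\begin{remark}\label{rem:compare}
In~\cite{Morozov} an analytic surface is injectively immersed rather than embedded, and the arcs $\gamma_p$ depend analytically on $p$. The map $(p,\tau)\mapsto\gamma_p(\tau)$, where $\gamma_p(0)=p$, has an image of measure zero, so it has constant rank 2 near $\tau=0$. Hence a small embedded piece contains two arcs through each of its points. Our results apply to this piece, and by analyticity to the whole surface.

If $X$ is not special, then the given arcs are fibres of two fixed pencils on a nonmeagre set, and so everywhere by analyticity. When they are parabolic or noncospheric, they are therefore the curves $u=\const$ and $v=\const$, as in~\cite[Theorems~1, 2 and Conjecture~4]{Morozov}. For special surfaces this clause of Conjecture~4 fails: on $z=xy$ one may choose the parabolas lying over the tangents of a nonalgebraic curve.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:many}}
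For special $X$ everything follows from Proposition~\ref{prp:lift}(ii) and Lemma~\ref{lem:special}. Let $X$ be nonspecial, and let $C_1,\dots,C_k$ be the given cycles through a general point.

\pf{Parts (i) and (ii)} If $m=2$, then $k\le6$ by Proposition~\ref{prp:cyclide}. If $m\ge3$, then $C_j\cdot C_l=1$ for all $j\ne l$ by Proposition~\ref{prp:two}. The Hodge inequality for $E=C_1+\dots+C_k$ gives $6k(k-1)\le H^2E^2\le(2k)^2$, so $k\le3$.

\smallskip
In the remaining parts we may assume that $C_j\cdot C_l=1$ for all $j\ne l$. Let $u,v$ be the pencils of $C_1,C_2$, and let $r$ be the pencil of any other $C_j$. Identify $\PP^1\times\PP^1$ with a quadric $\Sigma\subset\PP^3$, so that the elements of $\C_{1,1}$ are linear forms. The function $r$ has degree 1 on the fibres of $u$ and $v$. By Lemma~\ref{lem:degree}(i), it is a ratio of two real linear forms. These have no common ruling, since $r$ depends on both variables. So almost all fibres of $r$ correspond to smooth conics cut out on $\Sigma$ by a pencil of planes.

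\pf{Part (iv)} Use~\eqref{eq:parab}. The forms $P,Q,R$ are independent, since $X$ is not a vertical plane. So the top view is the projection of $\Sigma$ from a real point $o\in\PP^3$. It takes infinitely many conics $r=\const$ birationally to lines, so $o$ lies on these conics. In particular, $o\in\Sigma$. Hence the top view is birational and takes our $k$ pencils to pencils of lines with distinct centres $p_1,\dots,p_k\in\PP^2$.

Thus $z=g(x,y)$ is a real rational function. Write $t^2g(x/t,y/t)=N/D$ with coprime forms $N,D$ of degrees $e+2$ and $e$. Here $e\ge1$, since $X$ is not special.

On infinitely many lines through $p_j$, the quotient $N/D$ restricts to a quadratic form. Almost all of them avoid the common zeros of $N$ and $D$ other than $p_j$. On such a line $D$ vanishes only at $p_j$, so both $D$ and $N$ vanish there to order at least $e$. Hence both have multiplicity at least $e$ at every $p_j$.

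So $D$ is a product of $e$ lines, each passing through all the points $p_j$. That is, $D$ is proportional to $\ell^e$ for a real linear form $\ell$. The form $N$ is not identically zero on the line $\ell=0$, so $ke\le e+2$. For $k\ge3$ this forces $k=3$ and $e=1$, which gives~\eqref{eq:cubic}.

\pf{Part (iii)} Use~\eqref{eq:circ}. On infinitely many real smooth conics $r=\const$ the function $A/B$ has degree 1, so $A$ and $B$ have a common zero on each of them. The forms $A,B$ have finitely many common zeros on $\Sigma$, since $w$ depends on both variables. So one of these zeros, $o$, lies on infinitely many of the conics, and hence on all of them. On a conic that corresponds to a cycle, $Z$ is a linear combination of $A\bar A,A\bar B,\bar AB,B\bar B$. So $Z$, as a form of bidegree $(2,2)$, also vanishes at $o$.

\textit{Case 1: $o$ is real.} The complex linear forms vanishing at $o$ make up a space of real dimension 6. In it, the real forms have dimension 3, and the complex span of $A,B$ has real dimension 4. So this span contains a nonzero real form $R$. After a M\"obius map, $B=R$ and $A=P+iQ$, where $P,Q,R$ are real and vanish at $o$. Now the cycles of all three pencils have straight top views. The proof of part (iv) gives~\eqref{eq:cubic}.

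\textit{Case 2: $o$ is not real.} The points $o$ and $\bar o$ lie on a smooth plane section of $\Sigma$, so they do not lie on one ruling. Hence both coordinates of $o$ are nonreal. After real linear-fractional substitutions in $u$ and $v$, we have $o=(i,i)$. Put $\xi=\frac{u+i}{u-i}$ and $\eta=\frac{v+i}{v-i}$.

Divide $A$ and $B$ by $(u-i)(v-i)$, and divide $Z$ by $(u^2+1)(v^2+1)$. We get two linear combinations of $1,\xi,\eta,\xi\eta$ and a real-valued linear combination of $\xi^j\eta^l$ with $|j|,|l|\le1$. Vanishing at $o$ means that $\xi\eta$ occurs in none of them. Then $\xi^{-1}\eta^{-1}$ does not occur in the last one either, and we obtain~\eqref{eq:hex}.\qed

\subsection{Proofs of Examples~\ref{ex:ellipsoid} and~\ref{ex:six}}
\pf{Example~\ref{ex:ellipsoid}} The equation can be written as $(z+x)(z-x)=1\cdot(1-2x^2-2y^2)$, which is of type (II). Here $G_\lambda=z^2+(1+\lambda)x^2+(2+\lambda)y^2-t^2-\lambda st$. The roots of the determinant are $0,-1,-2$, and only $-2$ is admissible in the sense of \S\ref{sec:cyclide}. So the cycles lie in the planes $z\pm x=\const$.

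In a parametrization~\eqref{eq:circ} the coordinate curves are cycles. Up to interchanging $u$ and $v$, we would have $z+x=\varphi(u)$ and $z-x=\psi(v)$ with nonconstant rational $\varphi,\psi$. But for generic $v$ the function $4y^2=2-\varphi(u)^2-\psi(v)^2$ has a simple zero in $u$, a contradiction.\qed

\pf{Example~\ref{ex:six}} Put $s=x^2+y^2$ and $c=3+\sin^2(\arg w)$. The equation becomes $z^2+(s-c/2)^2=c^2/4-1$, so the surface is a nonsingular torus. We have
$$
G_\lambda=z^2+(\lambda-3)x^2+(\lambda-4)y^2+s^2-\lambda st+t^2.
$$
By Proposition~\ref{prp:cyclide}, at most six cycles pass through each point. For $\lambda=-2,2,3$ the signature is $(2,2)$ and the vertex is not on $K$. So each of these three cones contains two real planes through each point of the torus.

On such a plane $G_\mu=(\mu-\lambda)q$ for all $\mu$. The form $G_5$ has positive index 4, so the restriction of $q$ has positive index at least 2. The restriction also takes a negative value: for $\lambda=2,3$ because $G_0$ has positive index 3, and for $\lambda=-2$ because $G_{5/2}$ has negative index 3. So it has signature $(2,1)$. Hence the six planes are distinct and cut out six cycles. These are bounded, so they are ellipses.\qed

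\section{Open problems}\label{sec:open}
\begin{problem}
Does the last assertion of Theorem~\ref{thm:tangent} hold for surfaces of class $C^r$ for some finite $r$? If so, find the least such $r$.
\end{problem}

\begin{problem}
Find the analogues of Theorems~\ref{thm:circ} and~\ref{thm:many} when $x^2+y^2$ is replaced by $x^2-y^2$. The cone $K$ then contains real planes, and Proposition~\ref{prp:lift} fails.
\end{problem}

\end{document}
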